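# All natural operations on the deformation complex of a d-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamarkin proved that the shifted deformation complex of a $d$-algebra is a homotopy $(d+1)$-algebra. We compute the cohomology of the operad of *all* natural operations on this complex. In positive arities it is $R\otimes P_{d+1}$, where $P_{d+1}$ is the operad of $(d+1)$-algebras and $R$ is a symmetric algebra on graph cohomology. This solves the cohomological part of a problem of Markl for all Poisson operads, including the Gerstenhaber operad. We deduce that Tamarkin's structure is the only homogeneous one up to homotopy. We also prove that the full operad of natural operations is not formal.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero and let $d$ be any integer. A *$d$-algebra* is a non-unital Poisson algebra whose bracket has degree $1-d$. We write $P=P_d$ for the corresponding operad, $P^u$ for its unital version, and $P_\infty$ for its Koszul resolution. For a $d$-algebra $A$, let $Z(A)=\mathrm{def}(A)[-d]$ be Tamarkin's shifted deformation complex. Let $Z^+(A)\subset Z(A)$ be the subcomplex of cochains without constant term, which is the usual operadic cochain complex.

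### Previous results

Tamarkin [T] proved that $Z(A)$ is naturally a homotopy $P_{d+1}$-algebra. Calaque and Willwacher [CW] gave explicit formulas for the action. They factored it through a brace operad and showed, with a sketched proof, that this operad is quasi-isomorphic to $P_{d+1}$. Their work and Shoikhet's [Sh] extend the action to deformation complexes of operad maps.

Safronov [Sa] used these braces to prove Poisson additivity. Farr [Fa] recently identified $Z(A)$ with the center of $A$ in Lurie's sense. For the parallel statement about little discs, formulated in [K], see [L, §5.3] and [Fr].

All these results produce an action of an operad equivalent to $P_{d+1}$, or to little $(d+1)$-discs. They do not say what else acts.

Markl [M, Problem 1] asked for the homotopy type, and in particular the cohomology, of the operad of all natural operations on the cochain complex of algebras over a Koszul operad. For Hochschild cochains the answer is the little 2-discs operad, by Batanin and Markl [BM], building on work of Batanin and Berger. For Lie algebras, see Dotsenko and Khoroshkin [DK] and the work of Willwacher cited there. For Poisson operads, to my knowledge, only the operations of arity zero were known. They follow from Willwacher's computation of the deformation complex of $P$ itself.

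To state that computation, let $R^+$ be the cohomology of $\mathrm{Def}(P_\infty\to P)[-d]$ with its cup product, and put $R=\Bbbk\oplus R^+$. For $d\ge2$, [W, Theorem 1.3 and Propositions 5.2–5.3] give

$$
R\cong\widehat{\mathrm{Sym}}\Big(\big(H(\mathsf{GC}_d)\oplus\Bbbk\oplus V_d\big)[-d-1]\Big),
\qquad
V_d=\bigoplus_{\substack{i\ge1\\ i\equiv 2d+1\ (4)}}\Bbbk[d-i],
\tag{1}
$$

where $\mathsf{GC}_d$ is Kontsevich's graph complex. Up to regrading, $R$ depends only on the parity of $d$. Formula (1) interprets our answer but is not used in the proofs.

### The new result

A *model* is a dg operad $O$ with $O(0)=0$, together with a quasi-isomorphism $P_\infty\to O$. Examples are $P$, $P_\infty$ and, by formality, chains on the non-unital little $d$-discs operad for $d\geq 2$.

Let $N$ and $B$ be the dg operads of all natural operations on $Z(A)$ and $Z^+(A)$ for $O$-algebras $A$. They are defined in §2. For $O=P$, the operad $B$ is Markl's, up to suspension and completion.

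Let $\mathcal R$ be the suboperad of $R\otimes P^u_{d+1}$ given by

$$
\mathcal R(0)=R^+,\qquad \mathcal R(n)=R\otimes P_{d+1}(n)\quad(n\ge1).
$$

**Theorem.** Let $d\in\mathbb Z$. Up to quasi-isomorphism, $N$ and $B$ do not depend on the model. Moreover:

* **(a) Completeness.** There is an isomorphism of operads $\mathcal R\cong H(N)$. It sends the generators of $P_{d+1}$ to the cup product and the deformation bracket, and $R$ acts by cup multiplication.
* **(b) Markl's operad.** Restriction $N\to B$ is a quasi-isomorphism. Hence $H(B)\cong\mathcal R$.
* **(c) Uniqueness.** Let $O=P$ or $P_\infty$. There is a weight-preserving morphism $(P_{d+1})_\infty\to N$ inducing the inclusion $P_{d+1}\subset\mathcal R$. It is unique up to homotopy. Here weight counts brackets (§7).
* **(d) Non-formality.** No morphism $N\to P_{d+1}$ in the homotopy category of dg operads induces the identity on $P_{d+1}\subset H(N)$. Consequently $N$ and $B$ are not formal.
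* **(e) Nontriviality.** Every nonzero class in $H(N)$ acts nontrivially on the cohomology of the $K$-linear deformation complex of some homotopy $d$-algebra $K\otimes\Bbbk^q$ over some commutative dg algebra $K$.

Tamarkin's theorem is the existence statement in (c), and we reprove it. The theorem says that $Z(A)$ is an algebra over a strictly larger operad, and that no further natural operations exist. The cohomology $H(Z(A))$ is a $(d+1)$-algebra *over $R$*. Every natural cohomology operation of positive arity is a unique $R$-linear combination of basic Poisson monomials.

For example, $H^0(\mathsf{GC}_2)=\mathfrak{grt}_1$ by [W, Theorem 1.1]. So the Grothendieck–Teichmüller Lie algebra embeds linearly in the degree 3 unary operations on the deformation cohomology of Gerstenhaber algebras.

We do not compute $H(\mathsf{GC}_d)$, and we do not give a minimal model of $N$.

The proof represents natural operations by a universal algebra with $n$ cocycles. We replace these cocycles by strict derivations that are homotopies from inner derivations to zero. The computation then reduces to a short exact sequence of free Lie algebras.

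## 2. Natural operations

Gradings are cohomological, and signs follow the Koszul rule. Operads are symmetric and may have operations of arity zero. We use the model structure on dg operads of [H].

Write $m,b\in P(2)$ for the product and the bracket. Write $\{\,,\}$ for the Lie bracket on $A[d-1]$. The free $P$-algebra on $W$ is

$$P(W)=\mathrm{Sym}^+\big(\mathrm{Lie}(W[d-1])[1-d]\big).$$

The operad $P$ is Koszul and is its own Koszul dual up to suspension [GJ, LV]. The operad $P^u$ has a diagonal given by $m\mapsto m\otimes m$ and $b\mapsto b\otimes m+m\otimes b$.

### 2.1. The deformation complex

Let $\alpha$ be a symbol of degree $d$. For a dg operad $E$, put

$$
Z(E)=\prod_{k\ge0}\big(P^u(k)\otimes E(k)\big)\otimes_{S_k}\alpha^{\otimes k}.
$$

This is the completed free algebra on $\alpha$ over the aritywise tensor product $P^u\otimes E$. The component $z_0\in E(0)$ of an element $z$ is its *constant term*. Let $Z^+(E)$ be the product over $k\ge1$.

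For $z\in Z(E)$, let $\hat z$ be the continuous derivation with $\hat z(\alpha)=z$. The commutator of derivations makes $Z(E)[d]$ a graded Lie algebra. Its bracket $[\,,]$ is the *deformation bracket*. Up to the choice of sign of the bracket, this is the usual convolution Lie algebra, extended to arity zero.

By Koszul duality, a morphism $P_\infty\to E$ is the same as a degree one derivation $\mu$ such that $\mu(\alpha)$ lies in arities $\ge2$ and $d_E\mu+\frac12[\mu,\mu]=0$. Given such a morphism, we equip $Z(E)$ with the differential

$$\delta=d_E+[\mu,-].$$

For $E=\mathrm{End}_A$, this is $Z(A)=\mathrm{Hom}(\mathrm{Cofree}_d(A[d]),A)$.

Suppose the morphism factors through $P$. The diagonal then makes $Z(E)$ a $P$-algebra, and

$$
\mu(\alpha)=-\tfrac12\{\alpha,\alpha\},\qquad
\delta z=d_Ez+\mu(z)+\{\alpha,z\}.
\tag{2}
$$

Its product $z\cdot z'=(m\otimes m)(z,z')$ is the *cup product*. The differential $\delta$ is a derivation of it, and $(z\cdot z')_0=z_0z'_0$.

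In this notation

$$Z(P^u)=\Bbbk1\oplus Z(P),\qquad R=H(Z(P^u)),\qquad R^+=H(Z(P)).$$

An *$O$-module* will mean an infinitesimal bimodule. This is a dg symmetric sequence $M$ with partial compositions making $O\oplus M$ a square-zero extension of $O$. The formulas above also define a complex $Z(M)$.

**Lemma 1.** The functor $Z$ on $O$-modules is exact and preserves quasi-isomorphisms.

*Proof.* Products are exact, and so are coinvariants of finite groups. The filtration by arity is complete, and $[\mu,-]$ raises arity. So $Z(M)$ is acyclic whenever $M$ is. Apply this to mapping cones. ∎

### 2.2. Universal cocycles

Let $C(k)$ be the dual of $P^u(k)\otimes\alpha^{\otimes k}$, so that $Z(E)=\prod_k\mathrm{Hom}_{S_k}(C(k),E(k))$.

Let $F$ be the operad obtained from $O$ by freely adjoining $n$ copies of $C$. Their inclusions are elements of degree zero

$$
x_i=c_i+D_i(\alpha)+(\text{terms of arity}\ge2)\in Z(F),\qquad i=1,\dots,n.
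$$

Here $c_i\in F(0)$ has degree $0$ and $D_i\in F(1)$ has degree $-d$. Extend the differential of $O$ to $F$ by requiring $\delta x_i=0$. It squares to zero by the Maurer–Cartan equation.

Let $F_n\subset F$ be the part in which each index $1,\dots,n$ occurs exactly once. It is an $O$-module, and $F_0=O$. The graded $O$-module $F_1$ is free on $C$. Hence

$$
\text{cocycles in }Z(M)\ \longleftrightarrow\ \text{chain maps of $O$-modules }F_1\to M,
\tag{3}
$$

with matching degrees.

**Definition.** The complex of $n$-ary natural operations on $Z$ is $N(n)=Z(F_n)$.

An element $U\in N(n)$ acts on cochains $y_1,\dots,y_n\in Z(E)$ by substituting the components of $y_i$ for those of $x_i$. Explicitly, $U$ is a series of rooted trees with two kinds of vertices. White vertices carry the $E$-factors of the inputs, and black vertices carry elements of $O$. Each tree comes with an arbitrary linear map from the $P^u$-factors of the inputs to the $P^u$-factor of the output. This is the notion of natural operation used in [M]. By the Yoneda lemma, it gives all multilinear operations that are natural in graded operads under $O$ and compatible with extension of scalars to graded-commutative algebras.

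We recover $U$ as $U(x_1,\dots,x_n)$, so composition of operations makes $N$ an operad. Since $d_Ey_i=-[\mu,y_i]+\delta y_i$, the Leibniz rule for $d_E$ gives

$$
\delta\big(U(y_1,\dots,y_n)\big)=(\delta U)(y_1,\dots,y_n)+\sum_i\pm U(y_1,\dots,\delta y_i,\dots,y_n).
$$

Thus $N$ is a dg operad acting on every $Z(E)$.

Let $F_n^+$ be the quotient of $F_n$ obtained by setting all $c_i=0$. Then $F_n^+(0)=0$, and the same construction for $Z^+$ gives

$$B(n)=Z^+(F_n^+)=Z(F_n^+).$$

Restriction $N\to B$ is induced by the quotient maps.

For $O=P$, these complexes are also graded by the number of operations $m,b$ of $O$ that occur, and $\delta$ raises this number by one. One may take the direct sum over this grading in place of the product. The only effect on cohomology is to remove the completions in (1).

**Lemma 2.** The map $P_\infty\to O$ induces quasi-isomorphisms on $F_n$ and $F_n^+$, and hence on $N$ and $B$.

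*Proof.* The space $F_n(k)$ is a direct sum over trees in which black and white vertices alternate, with identities allowed as black decorations. Filter it by the sum of the arities of the white vertices. This increasing filtration is exhaustive and bounded below.

The differential of a white generator lowers this sum, since $\mu(\alpha)$ has arities $\ge2$. So the associated graded complex is a direct sum of tensor products of complexes $O(r)$ with graded spaces independent of $O$. The Künneth formula proves the claim for $F_n$. The same argument applies to $F_n^+$. Now use Lemma 1. ∎

From now on $O=P$, unless stated otherwise.

## 3. Strictifying the cocycles

Let $S$ be the dg operad governing $P$-algebras with the following additional data:

* elements $c_1,\dots,c_n$ of degree $0$;
* derivations $D_1,\dots,D_n$ of both operations, of degree $-d$.

Its differential is

$$dc_i=0,\qquad dD_i=\pm\{c_i,-\}.$$

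Choose the sign, which is the same for all $i$, so that the arity one part of $\delta(c_i+D_i(\alpha))$ in (2) vanishes. The arity two part vanishes because $D_i$ is a derivation. So $c_i+D_i(\alpha)$ is a cocycle, and these cocycles define a morphism $F\to S$. Let $S_n\subset S$ be the part multilinear in the indices.

Write $D$ and $c$ for the spans of the $D_i$ and of the $c_i$, and $T(D)$ for the tensor algebra. A derivation of a free algebra can be prescribed freely on generators. Therefore the free $S$-algebra on $W$ is

$$
S(W)=P\big(T(D)\otimes(c\oplus W)\big).
\tag{4}
$$

The next lemma is a variant of the resolution of algebras with a derivation in [DL]. We give a direct proof.

**Lemma 3.** The map $F_n\to S_n$ is a quasi-isomorphism.

*Proof.* By Lemma 2 we may form $F$ using $O=P_\infty$. Then $F$ is a free operad. Its generators are black vertices $e_\gamma$ and white vertices $c_i$, $D_i$, $x_{i,\gamma}$, where $\gamma\in C(r)$ and $r\ge2$. Each $F_n(k)$ is finite-dimensional, so all filtrations below are finite.

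Filter both sides by the number of vertices $c_i$. In the associated graded complexes, the $c_i$ behave as extra labelled leaves, and we count them as leaves. The differential of $\operatorname{gr}S_n$ is zero. In $\operatorname{gr}F_n$ we have $dD_i=0$, and $de_\gamma$ is a sum of trees with two black vertices. Finally,

$$
dx_{i,\gamma}=\pm D_i\circ e_\gamma+\sum_s\pm e_\gamma\circ_sD_i+(\text{trees with two vertices of arity}\ge2).
\tag{5}
$$

Let $G\subset\operatorname{gr}F_n$ be spanned by the trees containing no vertex $x_{i,\gamma}$ and no subtree $D_i\circ e_\gamma$. In such a tree the $D_i$ occur only in chains at the leaves. Thus $G$ is a subcomplex. By (4), the map $G\to\operatorname{gr}S_n$ is a sum of multilinear parts of the map $P_\infty\circ T(D)\to P\circ T(D)$. It is therefore a quasi-isomorphism.

It remains to show that $(\operatorname{gr}F_n)/G$ is acyclic. For a tree, let $p$ be the number of vertices of arity $\ge2$. Let $h$ be the sum, over white vertices of positive arity, of the number of leaves that feed into the vertex.

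The first term of (5) preserves $p$ and $h$. The terms $e_\gamma\circ_sD_i$ preserve $p$ and strictly lower $h$. All other terms of the differential raise $p$. Filtering lexicographically by $(p,-h)$ therefore leaves only the differential

$$x_{i,\gamma}\mapsto\pm D_i\circ e_\gamma.$$

Distinct subtrees of the form $D_i\circ e_\gamma$ are disjoint. Group the trees by the shape obtained on contracting each such subtree to a vertex $x_i$. If this shape has $t$ vertices of type $x$, the corresponding summand is a tensor product of $t$ cones of isomorphisms and a graded space. In the quotient by $G$ we always have $t\ge1$. So each summand is acyclic. ∎

## 4. The main computation

For $n\geq1$, choose a basis of $P_{d+1}(n)$ consisting of products $\varphi=\ell_1\cdots\ell_r$ of Lie monomials. Interpret brackets as deformation brackets and products as cup products. This gives cocycles $\varphi(x)\in Z(F_n)$, with constant terms $\varphi(x)_0\in F_n(0)$.

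**Proposition 4.** For $n\ge1$ and $k\ge0$, the map

$$
P_{d+1}(n)\otimes P^u(k)\longrightarrow H(F_n(k)),\qquad
\varphi\otimes p\longmapsto\varphi(x)_0\cdot p(w_1,\dots,w_k)
$$

is an isomorphism. Here $w_1,\dots,w_k$ denote the inputs, and $p=1$ if $k=0$.

*Proof.* By Lemma 3 we may compute in $S$. Let $W$ be spanned by $w_1,\dots,w_k$ in degree zero. Then $S_n(k)$ is the part of $S(W)$ that is multilinear in the indices and in the $w$'s.

Consider the free dg Lie algebra

$$
\mathfrak f=\mathrm{Lie}\big(D\oplus(c\oplus W)[d-1]\big),\qquad dD_i=\pm c_i .
$$

Killing $c$ and $W$ gives an exact sequence of dg Lie algebras

$$
0\longrightarrow L\longrightarrow\mathfrak f\longrightarrow\mathrm{Lie}(D)\longrightarrow0,
\tag{6}
$$

where $\mathrm{Lie}(D)$ has zero differential.

By Lazard elimination, $L$ is free on $T(D)\otimes(c\oplus W)[d-1]$, with $D_i$ acting as $\operatorname{ad}D_i$. Indeed, the semidirect product of $\mathrm{Lie}(D)$ with this free Lie algebra has the universal property of $\mathfrak f$. Moreover $[d,\operatorname{ad}D_i]=\pm\operatorname{ad}c_i$. Comparing with (4), we obtain an isomorphism of complexes

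$$
S(W)=\mathrm{Sym}^+(L[1-d]).
$$

The span of the $D_i$ and $c_i$ in $\mathfrak f$ is acyclic. The free Lie algebra functor commutes with cohomology, so $H(\mathfrak f)=\mathrm{Lie}(W[d-1])$. These classes are represented in $L$. The long exact sequence of (6) therefore gives

$$
H(L)=\mathrm{Lie}(D)[-1]\oplus\mathrm{Lie}(W[d-1]),
$$

where a Lie word $\ell(D)$ corresponds to the cocycle $d\ell(D)\in L$. Hence

$$
H(S(W))=\mathrm{Sym}^+\Big(\mathrm{Lie}(D)[-d]\ \oplus\ \mathrm{Lie}(W[d-1])[1-d]\Big).
\tag{7}
$$

Each $D_i$ has degree $-d$. So the multilinear part of (7) is $P_{d+1}(n)\otimes P^u(k)$. The element $\ell_1\cdots\ell_r\otimes p$ is represented by

$$d\ell_1(D)\cdots d\ell_r(D)\cdot p(w).$$

It remains to compare these representatives with those in the statement. The elements of $Z(S)[d]$ of arity $\le1$ form a Lie subalgebra. Up to the sign of the bracket, it is the affine Lie algebra $S(1)\ltimes S(0)[d]$. So, up to sign, $\ell(x)_0$ is the value on $\ell(D)$ of the Lie algebra 1-cocycle $\mathrm{Lie}(D)\to S(0)[d]$ that sends $D_i$ to $c_i$.

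The map $\ell(D)\mapsto d\ell(D)$ is also a 1-cocycle. It has the same values on generators, up to a common sign. Thus $\ell(x)_0=\pm d\ell(D)$. Constant terms are multiplicative, and the proposition follows. ∎

For $k=0$, Proposition 4 is a form of the computation of the cohomology of the brace operad in [CW].

Under (3), the cocycles $\varphi(x)$ and the cocycle $1\in Z(P^u)$ give maps of $P$-modules

$$
\Phi:F_1\otimes P_{d+1}(n)\to F_n,\qquad \mathrm{ev}:F_1\to P^u .
$$

**Corollary 5.** For $n\geq 1$, both $\Phi$ and $\mathrm{ev}$ are quasi-isomorphisms.

*Proof.* By Proposition 4, the classes $c_1\cdot p(w)$ identify $H(F_1(k))$ with $P^u(k)$. The map $\mathrm{ev}$ sends $c_1\cdot p(w)$ to $p$. The map $\Phi$ sends $(c_1\cdot p(w))\otimes\varphi$ to $\pm\varphi(x)_0\cdot p(w)$. Apply Proposition 4 again. ∎

## 5. Proof of (a)

Apply $Z$ to Corollary 5. By Lemma 1 we obtain quasi-isomorphisms

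$$
N(1)\otimes P_{d+1}(n)\to N(n),\qquad U\otimes\varphi\mapsto\pm U(\varphi(x)),
\tag{8}
$$

$$
N(1)\to Z(P^u),\qquad U\mapsto U(1).
\tag{9}
$$

We now determine the operad structure in three steps.

*Step 1: the relations of $P_{d+1}$ hold in $H(N)$.* Commutativity, associativity, antisymmetry and the Jacobi identity hold strictly. For the Leibniz rule, note that $Z(F_3)\to Z(S_3)$ is a quasi-isomorphism by Lemmas 1 and 3. In $Z(S)$ we have $x_1=c_1+D_1(\alpha)$, and therefore

$$[\hat x_1,\hat z](\alpha)=\hat x_1(z)-D_1(z).$$

Both $\hat x_1$ and $D_1$ are derivations of the cup product. So the Leibniz defect of $x_1,x_2,x_3$ maps to zero in $Z(S_3)$. It is therefore exact in $N(3)$.

*Step 2: every $r\in R^+=H(N(0))$ is central.* By Step 1, $R=H(Z(P^u))$ is a $P_{d+1}$-algebra, and $1$ is a unit for its product. Hence $[r,1]=[r,1\cdot1]=2[r,1]$, so $[r,1]=0$. By (9), the class $[r,-]\in H(N(1))$ is zero.

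*Step 3: the isomorphism.* Define $\mathcal R\to H(N)$ to be the identity in arity zero. In positive arities, put

$$(\lambda+r)\otimes\varphi\mapsto\lambda\varphi+r\cdot\varphi\qquad(\lambda\in\Bbbk,\ r\in R^+).$$

By Steps 1 and 2, multiplication by $r$ can be moved out of any argument of a Poisson monomial. Inserting $r$ into a Lie word of length $\ge2$ gives zero. These are the composition rules of $\mathcal R$, so the map is a morphism of operads.

In arity one it is a right inverse to the isomorphism induced by (9), so it is bijective. By (8), it is bijective in every arity. ∎

## 6. Proof of (b)

For a finite set $I$ and a $P$-module $M$, put $M^I(k)=M(I\sqcup\{1,\dots,k\})$. This is a $P$-module, where we do not compose into the inputs in $I$. The complex $Z(P^I)$ consists of the natural operations $A^{\otimes I}\to Z(A)$.

**Lemma 6.** If $I\ne\varnothing$, then $Z(P^I)$ is acyclic.

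*Proof.* We use a filtration of the kind used for the deformation complex of $P$ in [W] and [DR].

Let $Q(t)\subset P^u(t)$ be spanned by products of Lie words that all have length $\ge2$, with $Q(0)=\Bbbk$. Then

$$P^u(k)=\bigoplus_{T\subset\{1,\dots,k\}}Q(T),$$

where the variables outside $T$ occur as singleton factors. Filter $Z(P^I)$ by the number $t=|T|$ in its $P^u$-factor. This decreasing filtration is complete.

Consider the terms of (2), recalling that the bracket there is $b\otimes m+m\otimes b$.

* The terms involving $b\otimes m$ strictly raise $t$.
* The $m\otimes b$ part of $\{\alpha,z\}$ adds a singleton and preserves $t$.
* Substituting $m\otimes b$ into a singleton preserves $t$.
* Substituting $m\otimes b$ into a variable in $T$ replaces it by a product of two variables. Expand by the Leibniz rule. Two terms preserve $t$, namely those in which one of the new variables is a singleton. All other terms raise $t$.

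In the $P^I$-factor, write $a_i$ ($i\in I$) for the extra inputs. Write $\eta_1,\dots,\eta_t$ for the copies of $\alpha$ placed in $T$, and keep the name $\alpha$ for the other copies. Then

$$\operatorname{gr}^tZ(P^I)=Q(t)\otimes_{S_t}Y_t,$$

where $Y_t$ is the part of the completed free $P$-algebra on $\alpha$, the $\eta_s$ and the $a_i$ that is multilinear in the $\eta_s$ and $a_i$.

By the list above, the differential on $Y_t$ is the sum of $\{\alpha,-\}$ and the derivation

$$\alpha\mapsto-\tfrac12\{\alpha,\alpha\},\qquad \eta_s\mapsto-\{\alpha,\eta_s\},\qquad a_i\mapsto0.$$

It is therefore the derivation $\partial$ given by

$$
\partial\alpha=\tfrac12\{\alpha,\alpha\},\qquad\partial\eta_s=0,\qquad\partial a_i=\{\alpha,a_i\}.
$$

It suffices to show that $Y_t$ is acyclic. We may ignore the completion, since $\partial$ raises the number of $\alpha$'s by exactly one.

The free $P$-algebra in question is $\mathrm{Sym}^+(\mathfrak l[1-d])$, where $\mathfrak l$ is a free Lie algebra in which $\alpha$ has degree one. The differential preserves $\mathfrak l$ and the multidegree in the $\eta_s$ and $a_i$. By the Künneth formula, it suffices to show that the part of $\mathfrak l$ involving at least one $a_i$ is acyclic.

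By the Poincaré–Birkhoff–Witt theorem, this part is a direct summand of the corresponding subcomplex of the tensor algebra. There the differential is

$$\partial\alpha=\alpha^2,\qquad\partial\eta_s=0,\qquad\partial a_i=\alpha a_i\mp a_i\alpha.$$

Each word containing some $a_i$ has a unique factorization $u\,\alpha^r\,(a_iv)$, where $u$ contains no $a$'s and does not end in $\alpha$. Assign the term $\alpha a_i$ of $\partial a_i$ to the middle factor. This expresses the subcomplex as a tensor product of three complexes. The middle one is $\Bbbk[\alpha]$, with differential

$$
\alpha^r\mapsto\partial(\alpha^r)+(-1)^r\alpha^{r+1}=
\begin{cases}\alpha^{r+1}&r\text{ even},\\0&r\text{ odd}.\end{cases}
$$

It is acyclic, so the tensor product is acyclic. ∎

Let $I\neq\varnothing$. Then $(P^u)^I=P^I$, and the functor $M\mapsto M^I$ preserves quasi-isomorphisms. Corollary 5 and Lemmas 1 and 6 therefore show that

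$$
Z(F_n^I)\ \text{is acyclic for all }n\ge0 .
\tag{10}
$$

Filter $F_n$ by the number of constants $c_i$. This is a finite filtration by $P$-submodules. Regarding the constants as extra inputs gives

$$
\operatorname{gr}F_n=\bigoplus_{J\subset\{1,\dots,n\}}(F^+_{n-|J|})^J .
\tag{11}
$$

We claim that $Z((F_n^+)^I)$ is acyclic for all $n$ and all $I\neq\varnothing$, and argue by induction on $n$. By (11), the kernel of the surjection $Z(F_n^I)\to Z((F_n^+)^I)$ has a finite filtration with quotients

$$Z\big((F^+_{n-|J|})^{I\sqcup J}\big),\qquad J\ne\varnothing.$$

These are acyclic by induction, and for $n=0$ there are none. The claim now follows from (10).

By (11) again, the kernel of the surjection $N(n)\to B(n)$ has a finite filtration with quotients $Z((F^+_{n-|J|})^J)$, $J\neq\varnothing$. By the claim, the kernel is acyclic. ∎

## 7. Proof of (c)

Give $P^u$ the weight grading that counts brackets, and give $\alpha$ weight $-1$. Grade the generators of $P_\infty$ so that the derivation $\mu$ has weight zero. This is compatible with the map $P_\infty\to P$. Grade the white generators so that each $x_i$ has weight zero.

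For $O=P$ or $P_\infty$, we then have $N=\prod_wN_w$ as complexes, and composition adds weights. The cup product has weight $0$ and the deformation bracket has weight $1$.

Introduce a second grading

$$j=\text{degree}+d\cdot\text{weight}.$$

It is additive under composition, and the differential raises it by one. The suboperad $P_{d+1}\subset H(N)$ lies in $j=0$.

A monomial in $Z(P)$ of arity $k$, with $q$ brackets in its two factors together, has weight $q-k$ and degree $(1-d)q+dk$. So $j=q\ge0$. The part with $j=0$ is spanned by the powers $\alpha^k$. We have

$$\delta(\alpha^k)=\tfrac k2\,\alpha^{k-1}\{\alpha,\alpha\}\ne0$$

whenever $\alpha^k\neq0$. Hence $R^+$ lies in $j>0$. By (a), the part of $H(N)$ with $j\le0$ is exactly $P_{d+1}$.

We now use the standard truncation argument. Let $\tau\subset\bigoplus_wN_w$ be spanned by the elements with $j<0$ and the cocycles with $j=0$. It is a dg suboperad, and taking cohomology classes gives a surjective quasi-isomorphism $\tau\to P_{d+1}$.

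A generator of $(P_{d+1})_\infty$ of arity $k$ and weight $w$ has degree $2-k-dw$. So it has $j=2-k\le0$, and it is a cocycle if $j=0$. Every weight-preserving morphism $(P_{d+1})_\infty\to N$ therefore lands in $\tau$.

The morphisms in (c) are thus exactly the lifts of $(P_{d+1})_\infty\to P_{d+1}$ through the trivial fibration $\tau\to P_{d+1}$ of weight-graded dg operads. The source is cofibrant, so a lift exists and is unique up to homotopy. ∎

**Remark.** Tamarkin's structure, as written out in [CW, §3.2], preserves weights. Each of its nonzero generating operations substitutes $k$ cochains into $\mu(\alpha)$, or into another cochain, and removes $k-1$ brackets. These operations have weights $0$ and $1$ respectively, as required. So (c) characterizes that structure.

## 8. Proof of (d)

The obstruction is a Massey product. The class of the Poisson tensor is central, and the homotopy witnessing this is an Euler operator. No normalization of that operator is a derivation of both the product and the bracket.

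In this section we suspend all operads, so that $N$ acts on $Z[d]$. The deformation bracket $\beta$ then has degree $0$, and the cup product $\nu$ has degree $d$. We write $\partial$ for the differential of an operad.

For a unary operation $h$ and a binary operation $u$, put

$$
[h,u]=h\circ u-(-1)^{|h||u|}(u\circ_1h+u\circ_2h),
$$

$$
\Lambda(u)=\beta\circ_2u-u\circ_1\beta-(u\circ_2\beta)^{(12)} .
$$

Thus $\Lambda(u)$ measures the failure of $\beta(z,-)$ to be a derivation of $u$. For a nullary operation $\pi$ of degree one,

$$
\Lambda(u)\circ_1\pi=(-1)^{|u|}[\beta\circ_1\pi,u].
\tag{12}
$$

**A test operad.** Let $X$ be the quasi-free operad generated, with no symmetry conditions, by cocycles $\pi,\beta,\nu$ of the arities and degrees above, and by elements $h,L_\beta,L_\nu$ with

$$\partial h=\beta\circ_1\pi,\qquad\partial L_u=\Lambda(u)\quad(u=\beta,\nu).$$

It is cofibrant. By (12), the elements

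$$z_u=[h,u]-(-1)^{|u|}L_u\circ_1\pi\qquad(u=\beta,\nu)$$

are cocycles.

**A map $f:X\to N$.** Let $\varepsilon\in N(1)$ multiply a monomial by $s-1$, where $s$ is the number of Lie words in its $P^u$-factor. The number $s-1$ is additive under composition in $P^u$, and $s$ is additive under cup products. Hence

$$[\varepsilon,\beta]=0,\qquad[\varepsilon,\nu]=\nu .$$

Put $\pi=\varepsilon(\mu)\in N(0)$. This is the $m\otimes b$ part of $\mu$, that is, the Poisson tensor. Since $\varepsilon$ is a derivation of $\beta$ and $[\mu,\mu]=0$, we get

$$\partial\pi=0,\qquad\partial\varepsilon=-\beta\circ_1\pi.$$

The Jacobi identity says that $\Lambda(\beta)=0$. By Step 1 of §5, there is $L\in N(3)$ with $\partial L=\Lambda(\nu)$.

Define $f$ by sending $\pi,\beta,\nu$ to the elements with the same names, and by

$$f(h)=-\varepsilon,\qquad f(L_\beta)=0,\qquad f(L_\nu)=L.$$

Then $f(z_\beta)=0$ and $f(z_\nu)=-\nu\mp L\circ_1\pi$. In particular, $L\circ_1\pi$ is a cocycle.

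Let $\mathcal I\subset H(N)$ be the ideal generated by the nullary operations $R^+$. By (a), the class of $L\circ_1\pi$ equals $\lambda\nu+\lambda'\beta$ modulo $\mathcal I$, for some scalars $\lambda,\lambda'$.

To find $\lambda$, take the algebra $A=\Bbbk$ with zero bracket. Evaluate on the pair of constant cocycles $(1,1)$ and take the constant term. This kills $\mathcal I$, because elements of $Z(P)$ have no constant term. It kills $\beta$ but not $\nu$. It also kills $L\circ_1\pi$, because $\pi$ acts as zero for this algebra. Hence $\lambda=0$, and

$$
[f(z_\beta)]=0,\qquad[f(z_\nu)]\equiv-\nu\mp\lambda'\beta\pmod{\mathcal I}.
\tag{13}
$$

**The contradiction.** Suppose that $\rho:N\to P_{d+1}$ is a morphism in the homotopy category that fixes the classes $\beta$ and $\nu$. Since $P_{d+1}(0)=0$, the map $H(\rho)$ kills $\mathcal I$.

As $X$ is cofibrant, $\rho f$ is represented by a strict morphism $g:X\to P_{d+1}$. It fixes $\beta$ and $\nu$. It satisfies $g(\pi)=0$ and $g(h)=\kappa\cdot\mathrm{id}$ for some scalar $\kappa$. Therefore

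$$g(z_\beta)=-\kappa\beta,\qquad g(z_\nu)=-\kappa\nu.$$

The first equation of (13) forces $\kappa=0$, and the second forces $\kappa=1$. So $\rho$ does not exist.

If $N$ were formal, there would be an isomorphism $N\cong H(N)$ in the homotopy category. After composing with an automorphism of $H(N)$, it would induce the identity on cohomology. Following it by $H(N)\to H(N)/\mathcal I=P_{d+1}$ would give such a $\rho$. Hence $N$ is not formal, and by (b) neither is $B$. ∎

## 9. Proof of (e)

We use the description of invariant tensors by graphs with wheels, as in [MMS].

Take $O=P_\infty$, so that $F$ is free as a graded operad. Let $U\in N(n)$ be a cocycle, and let $W=\Bbbk^q$. Let $K$ be the free graded-commutative algebra on the matrix entries of the generators of $F$ acting on $W$. It has a unique differential for which the tautological map

$$F\to K\otimes\mathrm{End}_W$$

is a morphism of dg operads. Thus $K\otimes W$ is a homotopy $d$-algebra over $K$. Its $K$-linear deformation complex is $Z(K\otimes\mathrm{End}_W)$, and the images $y_i$ of the $x_i$ are cocycles in it.

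Suppose that $U(y_1,\dots,y_n)$ is exact for every $q$. We show that $U$ is exact.

Let $M\subset K\otimes\mathrm{End}_W$ be the part that is $GL(W)$-invariant and multilinear in the indices. It is a direct summand as an $O$-module. So $U(y_1,\dots,y_n)$ is exact in $Z(M)$.

By the first fundamental theorem of invariant theory, $M(k)$ is spanned by directed graphs with $k$ inputs and one output, whose vertices are decorated by generators of $F$. In such a graph,

$$\sum_v(\operatorname{arity}(v)-1)=k-1.$$

There are $n$ white vertices, and hence at most $k+n-1$ black ones.

Fix $k_0$. By the second fundamental theorem, for large $q$ the space of these decorated graphs maps isomorphically onto $M(k)$ for all $k\le k_0$.

Each graph is a disjoint union of one rooted tree and some components containing a directed cycle. The differential and the $O$-action preserve the number of cyclic components. The graphs with no cyclic component span $F_n$. So $F_n$ is a direct summand of $M$ in arities $\le k_0$.

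It follows that $U$ is exact in the quotient of $Z(F_n)$ by the arities $>k_0$. As $k_0$ varies, the primitives of $U$ in these quotients form an inverse system of nonempty finite-dimensional affine spaces. By the Mittag-Leffler condition, its limit is nonempty. Hence $U$ is exact. ∎
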